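# A short proof of the snake-shaped factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Barroso and Delvaux proved that multiplication by $z$, written in any basis of orthonormal Laurent polynomials obtained by adding one extreme monomial at a time, is a snake-shaped product of Givens transformations. We give a short, self-contained proof. Apply the product to the row of basis functions and follow a single entry. The entry meets only two factors, and in either order they multiply it by $z$.

## 1. The theorem

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$, and let $\langle f,g\rangle=\int\bar f g\,d\mu$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, with $\mathcal P_{-1}=\{0\}$. The Szegő polynomial $\varphi_k$ is the unit vector in $\mathcal P_k\ominus\mathcal P_{k-1}$ with positive leading coefficient. Its reversal is $\varphi_k^*(z)=z^k\overline{\varphi_k(1/\bar z)}$. The Schur parameters $\alpha_k$ are defined by the Szegő recursion, which is proved in Section 3:

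$$
z\varphi_k=\bar\alpha_k\varphi_k^*+\rho_k\varphi_{k+1},\qquad \rho_k=\sqrt{1-|\alpha_k|^2}>0. \tag{1}
$$

Fix any sequence $s_1,s_2,\ldots\in\{0,1\}$, and put

$$
p_0=0,\qquad p_k=p_{k-1}+s_k,\qquad \mathcal L_k=z^{-p_k}\mathcal P_k .
$$

The space $\mathcal L_k$ arises from $\mathcal L_{k-1}$ by adding one monomial: $z^{k-p_k}$ if $s_k=0$, and $z^{-p_k}$ if $s_k=1$. Let $\psi_0=1$. For $k\ge1$, let $\psi_k$ be the unit vector in $\mathcal L_k\ominus\mathcal L_{k-1}$ in which the new monomial has a positive coefficient.

Rows and columns are numbered from $0$. Put

$$
\Theta_k=\begin{pmatrix}\bar\alpha_k&\rho_k\\ \rho_k&-\alpha_k\end{pmatrix},\qquad G_k=I_k\oplus\Theta_k\oplus I,
$$

so that $G_k$ acts on coordinates $k$ and $k+1$. The snake-shaped products are

$$
S^{(0)}=G_0,\qquad
S^{(k)}=\begin{cases}S^{(k-1)}G_k&\text{if }s_k=0,\\ G_kS^{(k-1)}&\text{if }s_k=1.\end{cases} \tag{2}
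$$

**Theorem** (Cruz-Barroso and Delvaux [CD, Theorem 5]). *For every $n\ge1$, the leading $n\times n$ submatrices of $S=[\langle\psi_i,z\psi_j\rangle]_{i,j\ge0}$ and $S^{(n-1)}$ coincide.*

There is no restriction on $(s_k)$. In particular, the closed span of the $\psi_k$ need not be all of $L^2(\mu)$, nor be invariant under multiplication by $z$.

## 2. Previous work and what is new

The case $s_k\equiv0$ is the factorization of isometric Hessenberg matrices of Ammar, Gragg and Reichel [AGR]. The alternating case is the five-diagonal (CMV) factorization [BGE, W, CMV]. Simon [S] surveys both and proves them using intermediate bases.

For general orderings, the relevant work known to me is the following.

* Cantero, Cruz-Barroso and González-Vera [CCG, Theorem 4.1] describe the structure of the matrix $S$.
* Cruz-Barroso and Delvaux [CD] prove the theorem by extending Simon's method. They construct an infinite sequence of bases and peel the factors off $S$ one at a time.
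* Olshevsky, Strang and Zhlobich [OSZ] study the wider class of Green's matrices; see also [BOZ]. Using quasiseparable generators and twist transformations, they obtain factorizations, eigenvector formulas, and representations as multiplication operators on Laurent polynomials.
* Bultheel, Cruz-Barroso and Lasarow [BCL, Theorem 9.2] extend the theorem to orthogonal rational functions. They first derive the matrix and then factor it, grouping the poles into runs of the same type.

**What is new here is the proof.** We verify one finite identity between Laurent polynomials, equation (5), by following each coordinate separately. The history of coordinate $k$ takes one line, and there are only two possible lines, selected by $s_k$. No entry of $S$ or of the product has to be computed, and no infinite matrices are multiplied. The Hessenberg and CMV cases are not assumed.

Reading the Szegő recursion as a two-input, two-output junction is an old idea from transmission-line and lattice-filter theory; see [KB]. The proof below can be read in that language.

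## 3. Two standard facts

The first fact is due to [CDGN]; see also [W]. The second is the classical Szegő recursion. We prove both, so that the argument depends on no cited result.

**Lemma.** *We have $\psi_0=\varphi_0=\varphi_0^*=1$, and for $k\geq1$,*

$$
\psi_k=\begin{cases}z^{-p_k}\varphi_k&\text{if }s_k=0,\\ z^{-p_k}\varphi_k^*&\text{if }s_k=1.\end{cases} \tag{3}
$$

*For $k\ge0$,*

$$
(\varphi_k^*,\ \varphi_{k+1})\,\Theta_k=(z\varphi_k,\ \varphi_{k+1}^*). \tag{4}
$$

*Proof.* Multiplication by $z$ preserves norms and orthogonality. So does reversal in $\mathcal P_k$, which on $\mathbb T$ is the map $f\mapsto z^k\bar f$ and sends $z^j$ to $z^{k-j}$. Hence $\varphi_k^*$ is the unit vector in $\mathcal P_k\ominus z\mathcal P_{k-1}$ with positive constant term.

Now $z^{p_k}\psi_k$ is a unit vector in $\mathcal P_k\ominus z^{s_k}\mathcal P_{k-1}$. It has positive leading coefficient if $s_k=0$, and positive constant term if $s_k=1$. This gives (3).

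The plane $\mathcal P_{k+1}\ominus z\mathcal P_{k-1}$ has orthonormal basis $\varphi_k^*,\varphi_{k+1}$ and contains the unit vector $z\varphi_k$. This gives (1), where $\rho_k>0$ by comparing leading coefficients. Reversing (1) in $\mathcal P_{k+1}$ and then substituting (1) gives

$$
\rho_k\varphi_{k+1}^*=\varphi_k^*-\alpha_kz\varphi_k=\rho_k(\rho_k\varphi_k^*-\alpha_k\varphi_{k+1}).
$$

Together with (1), this is (4). ∎

## 4. Proof of the theorem

The factors $G_0,\dots,G_{n-1}$ of $S^{(n-1)}$ act only on coordinates $0,\dots,n$, so we regard them as matrices of size $n+1$. We show that

$$
(\psi_0,\dots,\psi_{n-1},\ z^{-p_{n-1}}\varphi_n)\,S^{(n-1)}
=(z\psi_0,\dots,z\psi_{n-1},\ z^{-p_{n-1}}\varphi_n^*). \tag{5}
$$

Multiply the row on the left by the factors of $S^{(n-1)}$, one at a time from left to right. For $0<k<n$, entry $k$ meets only $G_{k-1}$ and $G_k$. By (2), it meets $G_{k-1}$ first exactly when $s_k=0$. We claim that its successive values are

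$$
\begin{aligned}
s_k=0:\qquad&\psi_k=z^{-p_{k-1}}\varphi_k
\ \xrightarrow{\,G_{k-1}\,}\ z^{-p_{k-1}}\varphi_k^*=z^{-p_k}\varphi_k^*
\ \xrightarrow{\,G_k\,}\ z^{1-p_k}\varphi_k=z\psi_k,\\[4pt]
s_k=1:\qquad&\psi_k=z^{-p_k}\varphi_k^*
\ \xrightarrow{\,G_k\,}\ z^{1-p_k}\varphi_k=z^{-p_{k-1}}\varphi_k
\ \xrightarrow{\,G_{k-1}\,}\ z^{-p_{k-1}}\varphi_k^*=z\psi_k,
\end{aligned}
$$

and that entries $0$ and $n$, which meet one factor each, change by

$$
\psi_0=\varphi_0^*\ \xrightarrow{\,G_0\,}\ z\varphi_0=z\psi_0,
\qquad\qquad
z^{-p_{n-1}}\varphi_n\ \xrightarrow{\,G_{n-1}\,}\ z^{-p_{n-1}}\varphi_n^* .
$$

The equalities follow from (3) and $p_k=p_{k-1}+s_k$. To check the arrows, suppose that all factors to the left of $G_k$ have acted as displayed. Then entries $k$ and $k+1$ stand at the tails of the two arrows labelled $G_k$. Whichever lines apply, these tails are $z^{-p_k}(\varphi_k^*,\varphi_{k+1})$. By (4), $G_k$ turns them into $z^{-p_k}(z\varphi_k,\varphi_{k+1}^*)$, and these are the two heads. So every factor acts as displayed, which proves (5).

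The row on the left of (5) is orthonormal, because $z^{-p_{n-1}}\varphi_n$ is orthogonal to $z^{-p_{n-1}}\mathcal P_{n-1}=\mathcal L_{n-1}$. For $i,j<n$, taking the inner product of $\psi_i$ with entry $j$ of (5) therefore gives

$$
S^{(n-1)}_{ij}=\langle\psi_i,z\psi_j\rangle. \qquad\blacksquare
$$

## 5. Remarks

None of the following is needed for the proof.

**An example.** For the ordering $1,z^{-1},z$ and $n=3$, we have $S^{(2)}=G_1G_0G_2$. The computation reads

$$
\begin{aligned}
(1,\ z^{-1}\varphi_1^*,\ z^{-1}\varphi_2,\ z^{-1}\varphi_3)
&\xrightarrow{G_1}(1,\ \varphi_1,\ z^{-1}\varphi_2^*,\ z^{-1}\varphi_3)\\
&\xrightarrow{G_0}(z,\ \varphi_1^*,\ z^{-1}\varphi_2^*,\ z^{-1}\varphi_3)\\
&\xrightarrow{G_2}(z,\ \varphi_1^*,\ \varphi_2,\ z^{-1}\varphi_3^*).
\end{aligned}
$$

**The infinite matrix.** The isometry statements that accompany the theorem in [CD] are immediate. If $s_n=0$, then $z\mathcal L_{n-1}\subset\mathcal L_n$, so the first $n$ columns of $S$ are orthonormal by Parseval's identity in $\mathcal L_n$. If $s_n=1$, then $z^{-1}\mathcal L_{n-1}\subset\mathcal L_n$. Since $S_{ij}=\langle z^{-1}\psi_i,\psi_j\rangle$, the first $n$ rows are then orthonormal. Thus $S$ is an isometry if $n-p_n\to\infty$, a co-isometry if $p_n\to\infty$, and unitary if both hold.

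**Identity (5) is purely algebraic.** If (3) is taken as a definition, the proof of (5) uses only (4) and $\psi_0=\varphi_0=\varphi_0^*$. It therefore applies to any two sequences linked as in (4) by arbitrary $2\times2$ matrices. For example, Horner's rule $h_0=1$, $h_{k+1}=zh_k+c_k$, can be written

$$
(1,\ h_{k+1})\begin{pmatrix}-c_k&1\\1&0\end{pmatrix}=(zh_k,\ 1).
$$

These are the blocks of Fiedler's companion matrices. So (5) is a close relative of the eigenvector formulas in [OSZ] and [DDM], and I claim no priority for the identity itself.

**Comparison with the original proof.** Both proofs rest on (3) and (4), which [CD] quotes. The partially transformed rows in Section 4 are finite relatives of the intermediate bases of [S] and [CD]. The saving comes from multiplying forward and following one entry, instead of removing factors from $S$ and controlling what remains.

| | Proof in [CD] | Section 4 |
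|---|---|---|
| Auxiliary objects | Infinitely many bases, infinite remainder matrices, two moving indices | One row of length $n+1$ |
| What is maintained | Four simultaneous induction hypotheses | The displayed value of each entry |
| Cases | Four, according to $(s_k,s_{k+1})$ | Two, of one line each |
| Further arguments | Projection onto the closed span, a norm bound to clear a row, commutation of the remainder with earlier factors | One inner product at the end |

The proof also needs neither the generators and twist transformations of [OSZ, BOZ] nor the decomposition into runs of [BCL].

## References

[AGR] G. Ammar, W. Gragg, L. Reichel, Constructing a unitary Hessenberg matrix from spectral data, in *Numerical Linear Algebra, Digital Signal Processing and Parallel Algorithms*, Springer, 1991, 385–395.

[BCL] A. Bultheel, R. Cruz-Barroso, A. Lasarow, Orthogonal rational functions on the unit circle with prescribed poles not on the unit circle, *SIGMA* 13 (2017), 090; arXiv:1707.09748.

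[BGE] A. Bunse-Gerstner, L. Elsner, Schur parameter pencils for the solution of the unitary eigenproblem, *Linear Algebra Appl.* 154–156 (1991).

[BOZ] T. Bella, V. Olshevsky, P. Zhlobich, A quasiseparable approach to five-diagonal CMV and Fiedler matrices, *Linear Algebra Appl.* 434 (2011).

[CCG] M. J. Cantero, R. Cruz-Barroso, P. González-Vera, A matrix approach to the computation of quadrature formulas on the unit circle, arXiv:math/0606388.

[CD] R. Cruz-Barroso, S. Delvaux, Orthogonal Laurent polynomials on the unit circle and snake-shaped matrix factorizations, *J. Approx. Theory* 161 (2009); arXiv:0712.2738.

[CDGN] R. Cruz-Barroso, L. Daruis, P. González-Vera, O. Njåstad, Sequences of orthogonal Laurent polynomials, bi-orthogonality and quadrature formulas on the unit circle, *J. Comput. Appl. Math.* 200 (2007).

[CMV] M. J. Cantero, L. Moral, L. Velázquez, Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle, *Linear Algebra Appl.* 362 (2003).

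[DDM] F. De Terán, F. M. Dopico, D. S. Mackey, Fiedler companion linearizations and the recovery of minimal indices, *SIAM J. Matrix Anal. Appl.* 31 (2010).

[KB] T. Kailath, A. M. Bruckstein, Naimark dilations, state-space generators and transmission lines, in *Operator Theory: Advances and Applications* 17, Birkhäuser, 1986.

[OSZ] V. Olshevsky, G. Strang, P. Zhlobich, Green's matrices, *Linear Algebra Appl.* 432 (2010).

[S] B. Simon, CMV matrices: five years after, *J. Comput. Appl. Math.* 208 (2007); arXiv:math/0603093.

[W] D. S. Watkins, Some perspectives on the eigenvalue problem, *SIAM Review* 35 (1993).
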